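# Exact susceptibility crossover in dilute random antiferromagnetic-ferromagnetic spin chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the spin-$S$ quantum Heisenberg ferromagnetic chain with a concentration $p$ of antiferromagnetic impurity bonds. In the dilute limit we determine the susceptibility exactly throughout the crossover from the $1/T^2$ law of the pure chain to the Curie law produced by disorder. The result is proved for the full quantum Hamiltonian, for every $S$ including $S=1/2$. Its relative error vanishes as a power of $T$, uniformly in the impurity strength. The shape of the crossover depends only on $J_{AF}/pJ_F$, and $T\chi$ overshoots the Curie constant precisely when this ratio is below one.

## I. INTRODUCTION

Renormalization-group methods are well suited to finding the fixed points of a disordered quantum system. They say less about the passage from clean to disorder-dominated behavior, although for weak disorder this passage can fill most of the accessible temperature range. A model in which it can be computed exactly is therefore valuable.

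The Heisenberg chain with random ferromagnetic and antiferromagnetic bonds is a natural candidate. The real-space renormalization group (RSRG) predicts a Curie law at low temperature [1], and series expansions and quantum Monte Carlo simulations support this prediction [2,3]. Recent work has concentrated on the ground state and its spin-glass order [4,5].

The closest earlier work is that of Wan, Yang and Bhatt [6], who treated dilute antiferromagnetic bonds by solving a modified spin-wave theory numerically. They observed a crossover from pure-chain behavior to the RSRG Curie law and located it at the intersection of the two asymptotes. They described semiquantitatively how its width depends on the impurities. Their approximation has no error bound, and a later comparison with Monte Carlo data found that it overestimates the susceptibility near the crossover [7].

The classical chain is exactly solvable, with or without random bonds [2,8,9]. Much less is established for quantum spins, even without disorder. The $1/T^2$ law of the pure chain was extracted for $S=1/2$ from the Bethe-ansatz equations [10]. Its extension to all $S$ rests on spin-wave and scaling arguments, which identify the low-temperature limit with that of the classical chain [11]. Rigorous work on the ferromagnet gives the leading free energy [12,13] and spontaneous magnetization in three or more dimensions [14]. We know of no proof of either susceptibility asymptote.

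In the present work we prove both asymptotes and the entire crossover between them in the dilute limit. Let $\mathcal L(K)=\coth K-1/K$ be the Langevin function. We show that the susceptibility per spin of the quantum chain is asymptotically equal to

$$
\chi_0=\frac{2S^2}{3T}\left\{\frac{T}{J_FS^2}+p\left[1+\mathcal L\!\left(\frac{J_{AF}S^2}{T}\right)\right]\right\}^{-1}\tag{1}
$$

for $p^{1.001}\le T/J_F\ll1$. This range extends below the crossover scale $T\sim pJ_F$ by a factor that diverges as $p\to0$. Expression (1) is the dilute, low-temperature form of the known classical solution. What is new is the proof that the quantum chain obeys it, with no expansion in $1/S$ or in $J_{AF}/J_F$.

Section II defines the model and explains the physics behind Eq. (1). Section III develops local energy estimates for the exact Gibbs state. Section IV derives the susceptibility and discusses the roles of impurity concentration and strength. The propagation of correlations along one segment and across one impurity is treated in Appendices A and B.

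## II. THE QUALITATIVE PICTURE

The model is an open chain of $N$ spins $S$,

$$
H=\sum_xJ_x\,\mathbf S_x\cdot\mathbf S_{x+1}.\tag{2}
$$

The couplings are independent. A bond is an *impurity* bond, $J_x=J_{AF}\ge0$, with probability $p$. Otherwise it is a *host* bond, $J_x=-J_F<0$. With an overbar for the disorder average, the susceptibility is

$$
\chi=\lim_{N\to\infty}\frac1{3TN}\sum_{x,y}\overline{\langle\mathbf S_x\cdot\mathbf S_y\rangle}.\tag{3}
$$

Our bounds hold for both the upper and the lower limit.

Three limiting behaviors are expected [6]. The pure chain should have $\chi\simeq2J_FS^4/3T^2$. Uncoupled, fully polarized segments give $T\chi=c_{BS}\simeq2S^2/3p$. The RSRG gives $T\chi=c_{LT}=S^2(1-p)/3p$.

A simple picture connects them. Within a segment, the direction of the magnetization diffuses on the sphere, with correlation length $\xi=J_FS^2/T$. Across an impurity, its mean is multiplied by $-\mathcal L(K)$, where $K=J_{AF}S^2/T$. If $k$ impurities lie between $x$ and $y$, this suggests

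$$
\langle\mathbf S_x\cdot\mathbf S_y\rangle\approx S^2e^{-|x-y|/\xi}\,[-\mathcal L(K)]^k,\tag{4}
$$

which leads to Eq. (1).

Two difficulties stand between this picture and a proof. First, one correlation length contains a diverging number of thermal magnons, of order $T^{-1/2}$. The leading free energy therefore does not resolve the fluctuations that determine $\chi$. Second, an impurity with $J_{AF}\sim J_F$ causes zero-point fluctuations of order one, and the ground state near it is not known. We handle both with estimates that are local in space and do not require that ground state.

## III. THE LOCAL ENERGY APPROACH

We set $J_F=1$ and $\beta=1/T$. We shift the energy so that a host bond contributes $h_x=D_{x,x+1}$, where

$$
D_{xy}=S^2-\mathbf S_x\cdot\mathbf S_y\ge0 .
$$

In this section and the appendices the bond configuration is fixed, and each impurity may have its own strength in $[0,J_*]$. The temperature is sufficiently small. The positive constants $C$ and $c$, and those implied by $O(\cdot)$, depend only on $S$ and $J_*$.

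The Gibbs state is $\rho$ and the free energy is $F$. It is the minimum of $\mathcal F(\sigma)=\mathrm{Tr}\,\sigma H+T\,\mathrm{Tr}\,\sigma\ln\sigma$. A subscript $I$ refers to an interval and its internal bonds. We use three lengths $r\ll\lambda\ll R$ and a small parameter $\epsilon$:

$$
r=\lfloor T^{-0.49}\rfloor,\qquad \lambda=\lfloor T^{-1/2}/\ln\beta\rfloor,\qquad R=mr,\quad m=\lfloor T^{-0.05}\rfloor,\qquad \epsilon=R^2\lambda^{-3}\le T^{0.41}.
$$

### A. Basic inequalities

We regard each spin as a symmetric state of $2S$ spins $1/2$, called its constituents. If $\tau_{xy}$ exchanges the first constituents of $x$ and $y$, then $\langle\psi,D_{xy}\psi\rangle=S^2\|(1-\tau_{xy})\psi\|^2$. The exchange $\tau_{xy}$ is a product of nearest-neighbor exchanges, each used at most twice. In any state, therefore,

$$
\langle D_{xy}\rangle^{1/2}\le2\sum_{z=x}^{y-1}\langle D_{z,z+1}\rangle^{1/2},\qquad\text{so that}\qquad D_{xy}\le4|x-y|\sum_{z=x}^{y-1}D_{z,z+1}.\tag{5}
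$$

States in the kernel of $D_{xy}$ are symmetric under exchange of the two sites. Hence, for $X$ acting on other sites,

$$
|\langle(S^a_x-S^a_y)X\rangle|\le C\|X\|\langle D_{xy}\rangle^{1/2}.\tag{6}
$$

Let $I$ consist of $n$ sites joined by host bonds, with total spin $Sn-k$. Since $\sum_{x\ne y}D_{xy}=k(2Sn+1-k)\ge Snk$, Eq. (5) gives $H_I\ge Sk/4n^2$. Bounds of this kind are taken from Ref. [12].

At most $(2Sn+1)n^k$ states have a given $k$, so $\ln\mathrm{Tr}\,e^{-\beta H_I/2}\le\ln\beta$ for $n\le\lambda$. Longer intervals can be split by dropping bonds. Thus every state $\sigma$ of $I$ satisfies

$$
\mathcal F_I(\sigma)\ge\tfrac12\mathrm{Tr}\,\sigma H_I-\lceil n/\lambda\rceil\,T\ln\beta.\tag{7}
$$

For Hermitian $B$, define $\mathcal E(B)=\langle[B,[H,B]]\rangle$ and $q=\langle B^2\rangle$. Then

$$
\mathcal F(B\rho B/q)-F\le T\ln(\|B\|^2/q)+\mathcal E(B)/2q.\tag{8}
$$

Indeed, the state $\rho^{1/2}B^2\rho^{1/2}/q$ is bounded by $\|B\|^2\rho/q$, so its entropy relative to $\rho$ is at most $\ln(\|B\|^2/q)$. It has the same spectrum as $B\rho B/q$, and its energy is lower by exactly $\mathcal E(B)/2q$.

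We also use the Duhamel product [15]. In the energy eigenbasis it is $(X,B)=\sum_{kl}X_{lk}B_{kl}\Lambda_{kl}$, with $\Lambda_{kl}=(\rho_k-\rho_l)/\beta(E_l-E_k)$. For Hermitian operators,

$$
\beta\,(i[H,L],B)=\langle i[B,L]\rangle,\qquad \beta\,(i[H,L],i[H,L])=\mathcal E(L).\tag{9}
$$

The number $\Lambda_{kl}$ lies between $\rho_k$ and $\rho_l$. It therefore differs from $(\rho_k+\rho_l)/2$ by at most $\beta|E_k-E_l|\Lambda_{kl}/2$. The Schwarz inequality then gives

$$
|\mathrm{Re}\langle XB\rangle-(X,B)|\le\tfrac12\left[(X,X)\,\beta\,\mathcal E(B)\right]^{1/2}.\tag{10}
$$

### B. Cutting the chain

Let $F^\uparrow$ be the minimum of $\mathcal F$ over states in which the last spin of the chain points fully up.

**Lemma 1.** *If a chain ends with at least $L$ host bonds, where $1\le L\le\lambda$, then $F^\uparrow-F\le C/L^2$, whatever the rest of the chain.*

*Proof.* Let $\delta_L$ be the supremum of $F^\uparrow-F$ over all chains ending with at least $L$ host bonds. Take a chain ending with at least $L+n$ host bonds, where $n\le\lambda$. Let $I$ be its last $n$ sites, labeled $j=1,\dots,n$. There are two cases.

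(i) Suppose that $I$ has maximal spin with probability at least $1/2$. Define

$$
W=\prod_{j=1}^n\zeta_j^{\,S-S^z_j},\qquad \zeta_j=\cos\frac{\pi j}{2n},\qquad X=\sum_{j=1}^nf_j\,(S-S_j^z),\qquad f_j=1-\zeta_j^2 .
$$

With the convention $0^0=1$, the operator $W$ projects the last spin onto the up state. Rotational invariance gives $\langle W^2\rangle\ge1/(4Sn+2)$.

In the $S^z$ basis $\{\eta\}$, the term $(1-\tau)/2$ of $H$ contributes at most the diagonal operator $\frac12[W(\eta)-W(\tau\eta)]^2$ to $[W,[H,W]]$. This vanishes unless exactly one of the two exchanged constituents is down. We have $\zeta_j^2\le e^{-f_j}$ and $(\zeta_j-\zeta_{j+1})^2\le Cf_{j+1}/n^2$. Also $f_{j+1}\le4f_j$ for $j\ge1$. Hence

$$
[W,[H,W]]\le Cn^{-2}(1+X)e^{-X}\le Cn^{-2}e^{-X/2}.
$$

Choose a random set of constituents by including each one on site $j$ with probability $1-e^{-f_j/2}$. Then $e^{-X/2}$ is the average of the projector onto the states in which all chosen constituents are up. In a rotationally invariant state, $k$ given constituents are all up with probability at most $1/(k+1)=\int_0^1s^k\,ds$. The mean size of the set is at least $cn$, so

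$$
\langle e^{-X/2}\rangle\le\int_0^1e^{-cn(1-s)}ds\le C/n .
$$

Thus $\mathcal E(W)\le Cn^{-3}$, and Eq. (8) gives $F^\uparrow-F\le C_1n^{-2}$.

(ii) Otherwise $\langle H_I\rangle\ge S/8n^2$. By Eq. (7) and subadditivity of entropy, deleting $I$ lowers $F$ by at least $c_1n^{-2}$. Deleting $I$ cannot lower $F^\uparrow$, because up spins can be appended to an up spin at no cost.

Together the two cases give

$$
\delta_{L+n}\le\max\{C_1n^{-2},\ \delta_L-c_1n^{-2}\}.\tag{11}
$$

For $n=1$ only case (i) occurs, so $\delta_1\le C_1$. Let $M=\lceil3C_1/c_1\rceil$. If $\delta_L\le4C_1n^{-2}$, then $M$ applications of Eq. (11) give $\delta_{L+Mn}\le C_1n^{-2}$. Induction over $n=2,4,8,\dots\le\lambda$ yields $\delta_{2Mn}\le C_1n^{-2}$. Since $\delta_L$ is nonincreasing, the lemma follows. ∎

A host bond between two up spins has zero energy. So, by Lemma 1, removing a host bond that has $L$ host bonds on each side lowers $F$ by at most $C/L^2$. Apply this to both boundary bonds of an interval $I$ and use subadditivity of entropy. For any state $\sigma$ with restriction $\sigma_I$, we obtain

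$$
\mathcal F_I(\sigma_I)-F_I\le\mathcal F(\sigma)-F+C/L^2.\tag{12}
$$

Now let $I$ consist of $n$ host bonds, flanked on each side by at least $n/10$ more. Take $L=\min(\lambda,\lfloor n/20\rfloor)$. Using $F_I\le0$ and Eq. (7), we find

$$
\mathrm{Tr}\,\sigma H_I\le2[\mathcal F(\sigma)-F]+C(n^{-2}+n\lambda^{-3}).\tag{13}
$$

For bounded $n$ this holds trivially.

### C. Block spins

Call an interval *clean* if it is at least $R$ sites from every impurity and from both chain ends. Call an impurity *isolated* if no other impurity or chain end lies within $10R$.

Apply Eq. (13) to a clean interval of length at most $5R$, enlarged by $R/4$ on each side. This gives $\langle H_I\rangle\le CR\lambda^{-3}$, and hence $\langle D_{xy}\rangle\le C\epsilon$ for $x,y\in I$.

Near an isolated impurity, apply Eq. (13) on dyadic intervals and sum with Eq. (5). If $x$ and $y$ are on the same side, at distances between $d$ and $5R$ from the impurity, then

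$$
\langle D_{xy}\rangle^{1/2}\le C(d^{-1/2}+\epsilon^{1/2}).\tag{14}
$$

A *block spin* is a smooth average over $r$ consecutive clean sites,

$$
\mathbf u=S^{-1}\sum_{j=1}^r\varphi_j\mathbf S_{x+j},\qquad\varphi_j\propto j(r+1-j),\qquad\sum_j\varphi_j=1 .
$$

Its components commute up to $O(1/r)$, and $\mathbf u^2\le1+C/r$.

**Lemma 2.** *Let $B$ be a Hermitian polynomial in block spins, with degree, coefficients and number of terms bounded. Let $I$ be a clean interval of length at most $5R$. Then*

$$
\mathcal E(B)\le Cr^{-3},\qquad\langle BH_IB\rangle\le C\left(R\lambda^{-3}\langle B^2\rangle+r^{-3}\right).\tag{15}
$$

*Proof.* Only the $O(r)$ bonds touching the blocks contribute to $\mathcal E(B)$. For such a bond write $B=B_0+B_1$, where $B_0$ is obtained by giving site $x+1$ the same weights as site $x$. Then $[h_x,B_0]=0$, $\|B_1\|\le Cr^{-2}$ and $\|[B_0,B_1]\|\le Cr^{-3}$. Therefore

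$$
\langle[B,[h_x,B]]\rangle=\langle[B_1,[h_x,B_1]]\rangle+\langle[h_x,[B_0,B_1]]\rangle\le Cr^{-4}+Cr^{-3}\langle h_x\rangle^{1/2}.
$$

The sum of $\langle h_x\rangle^{1/2}$ over these bonds is $O(\epsilon^{1/2})$, which proves the first bound.

For the second, use $\sigma=B\rho B/q$ in Eqs. (8) and (13), with $I$ enlarged as above. The entropy term obeys $Tq\ln(C/q)\le CTq\ln\beta+T^2$, and is absorbed by the right-hand side. ∎

## IV. RESULTS FOR MAGNETIC SUSCEPTIBILITY

**Theorem.** *Fix $S$ and $J_*$, and set $J_F=1$. There are $T_0,C>0$ such that*

$$
|\chi/\chi_0-1|\le C\,T^{0.001}\tag{16}
$$

*whenever $0<T\le T_0$, $\ 0\le p\le T^{0.999}$ and $0\le J_{AF}\le J_*$.*

The proof uses two propagation rules, established in Appendices A and B. In both, $\mathbf A$ is any block spin to the left of the other blocks.

**Proposition 1.** *For consecutive block spins $\mathbf u_0,\dots,\mathbf u_m$,*

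$$
(1+R/\xi)\,\langle\mathbf u_m\cdot\mathbf A\rangle=\langle\mathbf u_0\cdot\mathbf A\rangle+O(T^{0.465}).\tag{17}
$$

**Proposition 2.** *Let $\mathbf u$ and $\mathbf u'$ be block spins to the left and right of an isolated impurity, at distances between $R$ and $4R$. Then*

$$
\langle\mathbf u'\cdot\mathbf A\rangle=-\mathcal L(K)\,\langle\mathbf u\cdot\mathbf A\rangle+O(T^{1/32}).\tag{18}
$$

*Proof of the theorem.* Let $y-x=n>10R$. Call the configuration regular if $x$, $y$, the chain ends and the impurities in $[x-10R,y+10R]$ are all more than $10R$ apart.

For a regular configuration, let $\mathbf A$ be a block containing $x$. The next block has $\langle\mathbf u\cdot\mathbf A\rangle=1+O(\epsilon)$. Advance with Eq. (17) along segments and with Eq. (18) across impurities, until the block is within $R$ of $y$.

Within one segment the errors form a geometric series with sum $O(T^{0.465}\xi/R)=O(T^{0.005})$. Replacing $(1+R/\xi)^{-j}$ by $e^{-jR/\xi}$ costs $O(R/\xi)$, as does skipping $O(R)$ sites at an impurity. All multipliers have modulus at most one. By Eq. (6), the first and last blocks can be replaced by single spins at a cost $O(\epsilon^{1/2})$. Thus Eq. (4) holds sample by sample, in the form

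$$
\langle\mathbf S_x\cdot\mathbf S_y\rangle=S^2e^{-n/\xi}[-\mathcal L(K)]^k+O\big((k+1)T^{0.005}\big).\tag{19}
$$

Large distances are controlled by a complex rotation, as in Ref. [16]. Conjugate with $\exp\sum_z\vartheta_zS_z^z$, where $\vartheta_z$ has slope $\vartheta\le1$ between $x$ and $y$ and is constant outside. This multiplies $S_x^+S_y^-$ by $e^{-\vartheta n}$ and changes the Hermitian part of $H$ by at most $C\vartheta^2n$. Using $\|e^M\|_1\le\mathrm{Tr}\,e^{(M+M^\dagger)/2}$ and taking $\vartheta=cT$, we obtain for every configuration

$$
|\langle\mathbf S_x\cdot\mathbf S_y\rangle|\le Ce^{-cTn}.\tag{20}
$$

Distances beyond $n_*=\beta\ln^2\beta$ therefore contribute $O(1)$ to $3T\chi$. Distances up to $10R$ contribute $O(R)$. For the remaining distances, away from the chain ends, an irregular configuration has probability at most $C(pR+p^2Rn_*)\le CT^{0.45}$.

The number $k$ is binomial with mean $pn$, so $\overline{(-\mathcal L)^k}=[1-p(1+\mathcal L)]^n$. Summing Eq. (19) gives

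$$
3T\chi=\frac{2S^2}{1/\xi+p(1+\mathcal L)}+O\big(n_*(1+pn_*)T^{0.005}\big).
$$

The first term is at least $cT^{-0.999}$. The error is $O(T^{-0.996}\ln^4\beta)$. This proves Eq. (16). ∎

We now restore $J_F$ and read off the consequences.

*The pure chain.* For $p=0$ the theorem gives $\chi\sim2J_FS^4/3T^2$ for every $S$, as predicted in Ref. [11]. For $S=1/2$ this is $J_F/24T^2$, in agreement with Ref. [10].

*Impurity concentration.* For any fixed $J_{AF}>0$ we have $\mathcal L\to1$, and

$$
\frac{T\chi}{c_{LT}}\simeq\frac1{1+T/T_x},\qquad T_x=2pJ_FS^2.\tag{21}
$$

Equivalently, $1/\chi$ is the sum of the inverses of the two asymptotes. The RSRG Curie constant is thus asymptotically exact for $p^{1.001}\le T/J_F\ll p$.

For $S=1/2$, $T_x=pJ_F/2$ agrees with the leading term of the estimate in Ref. [6]. At this temperature the limiting susceptibility is half of either asymptote. The ratio in Eq. (21) rises from $0.1$ to $0.9$ as $T$ falls by a factor of 81. Reference [6] found that the crossover broadens as $p$ decreases. We see that its width has a finite limit, which is independent of $J_{AF}$ and $S$.

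*Impurity bond strength.* The strength matters at leading order only when $J_{AF}$ is of order $pJ_F$ or smaller. With $g=J_{AF}/pJ_F$,

$$
\frac{T\chi}{c_{LT}}\simeq\frac{2}{1+\mathcal L(K)+g/K}.\tag{22}
$$

The right-hand side exceeds one precisely when

$$
g<K[1-\mathcal L(K)]=1-\frac{2K}{e^{2K}-1}.
$$

The last expression increases from 0 to 1 with $K$. The limiting curve therefore overshoots $c_{LT}$ if and only if $J_{AF}<pJ_F$. For $g\ll1$ the overshoot becomes a plateau at $c_{BS}\simeq2c_{LT}$, extending over $J_{AF}S^2\ll T\ll pJ_FS^2$.

## V. CONCLUSION

We have derived the crossover of the dilute quantum chain from its Hamiltonian, for all spins and uniformly over bounded impurity strengths. The result fixes the position, width and shape of the crossover. It also gives a sharp threshold for the overshoot that precedes the independent-segment regime.

Two limitations should be stated. The exponent in Eq. (16) has not been optimized, and the bound has no numerical content at concentrations such as $p=0.1$. Already the pure chain has relative corrections of order $T^{1/2}$ [10]. Also, the theorem does not cover $T\to0$ at fixed $p$. There the Curie law remains unproved, and a proof is likely to require control of the ground-state order discussed in Refs. [4,5].

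## APPENDIX A: CORRELATIONS ALONG A FERROMAGNETIC SEGMENT

We prove Proposition 1 by evaluating one spin-current correlation in two ways. Let $I$ be the union of the $m+1$ blocks, and set

$$
\mathbf v=\tfrac12(\mathbf u_0+\mathbf u_m),\qquad\mathbf B=\mathbf v\times\mathbf A,\qquad\alpha_i=\mathbf u_i\cdot\mathbf A .
$$

Choose independent random sites $y_i$, each distributed with the weights of block $i$, and let $\mathbb E$ denote their average. Define

$$
\mathbf J=S^{-2}\,\mathbb E\sum_{z=y_0}^{y_m-1}\mathbf S_z\times\mathbf S_{z+1}=S^{-2}\sum_zw_z\,\mathbf S_z\times\mathbf S_{z+1}.
$$

The weights satisfy $0\le w_z\le1$ and $\sum_zw_z=R$.

**The rotation identity.** Let $\mathbf L=\sum_x\theta_x\mathbf S_x$, with $\theta_x=\sum_{z<x}w_z$. Then $i[H,\mathbf L]=-S^2\mathbf J$ and $\mathcal E(L^a)\le C\sum_zw_z^2\le CR$.

The function $\theta$ vanishes on $\mathbf A$. It is $O(r)$ on block $0$ and $R+O(r)$ on block $m$. Hence $\sum_ai[B^a,L^a]=R\alpha_m+O(r)$. Equations (9), (10) and (15) give

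$$
\mathrm{Re}\langle\mathbf J\cdot\mathbf B\rangle=-\frac R\xi\langle\alpha_m\rangle+O\big(Tr+\sqrt{R/r^3}\big).\tag{A1}
$$

The error is $O(T^{0.465})$. It remains to show that the left-hand side equals $\langle\alpha_m-\alpha_0\rangle$ to the same accuracy.

**From spins to blocks.** For $y<y'$ we have the telescoping identity

$$
\sum_{z=y}^{y'-1}\mathbf S_z\times\mathbf S_{z+1}=\mathbf S_y\times\mathbf S_{y'}+\sum_{z=y+1}^{y'-1}\mathbf Y_{yz},
$$

where

$$
\mathbf Y_{yz}=\mathbf S_y\times\mathbf S_z+\mathbf S_z\times\mathbf S_{z+1}+\mathbf S_{z+1}\times\mathbf S_y .
$$

Each component of $\mathbf Y_{yz}$ annihilates the state with all three spins up. By rotational covariance it annihilates the whole spin-$3S$ multiplet. The projector $P$ onto the complement of that multiplet obeys

$$
P\le C(D_{yz}+D_{z,z+1})\le C|y'-y|\,H_{[y,y']} .
$$

Moreover, $\mathbf Y_{yz}$ is odd under $z\leftrightarrow z+1$, so it has no matrix elements within the kernel of $h_z$. For any two vectors, therefore,

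$$
|\langle\psi',Y^a_{yz}\psi\rangle|\le C\left(\|h_z^{1/2}\psi'\|\,\|P\psi\|+\|P\psi'\|\,\|h_z^{1/2}\psi\|\right).
$$

Take $(y,y')=(y_i,y_{i+1})$, with the Hilbert-Schmidt vectors $\psi=\rho^{1/2}$ and $\psi'=B^a\rho^{1/2}$. Sum over $z$ and $i$ using the Schwarz inequality. The total is at most $Cr\langle H_I\rangle^{1/2}\langle B^aH_IB^a\rangle^{1/2}$. By Eq. (15),

$$
\mathrm{Re}\langle\mathbf J\cdot\mathbf B\rangle=\sum_{i=0}^{m-1}\mathrm{Re}\langle(\mathbf u_i\times\mathbf u_{i+1})\cdot\mathbf B\rangle+O(rR\lambda^{-3}).\tag{A2}
$$

Here $rR\lambda^{-3}=O(T^{0.47}\ln^3\beta)$.

**Summing over blocks.** Put $q_i=1-\mathbf u_i\cdot\mathbf v$. Then

$$
(\mathbf u_i\times\mathbf u_{i+1})\cdot\mathbf B=\alpha_{i+1}(1-q_i)-\alpha_i(1-q_{i+1}).
$$

This is exact for $1\le i\le m-2$, because the four vectors act on disjoint sites. The two end terms have ordering errors $O(1/r)$. Up to $O(1/r)=O(T^{0.49})$, the sum over $i$ is therefore

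$$
\alpha_m-\alpha_0+\alpha_0(q_m-q_0)+\sum_{i=0}^{m-1}\left[(\alpha_i-\alpha_0)q_{i+1}-(\alpha_{i+1}-\alpha_0)q_i\right].\tag{A3}
$$

To bound the remainders, let $\varphi^{(i)}$ be the weights of block $i$ and define

$$
Q_{ij}=S^{-2}\sum_{y\ne z}\varphi^{(i)}_y\varphi^{(j)}_zD_{yz}=1-\mathbf u_i\cdot\mathbf u_j+\delta_{ij}\,S^{-1}\sum_l\varphi_l^2 .
$$

By Eq. (5), $0\le Q_{ij}\le CRH_I$ and $Q_{ii}\le CrH_I$.

For the first remainder, $q_m-q_0=(Q_{mm}-Q_{00})/2$. The Schwarz inequality and Eq. (15) give

$$
|\langle\alpha_0(q_m-q_0)\rangle|\le Cr\langle\alpha_0H_I\alpha_0\rangle^{1/2}\langle H_I\rangle^{1/2}\le CrR\lambda^{-3}.
$$

For the second remainder we need a second moment of $Q=Q_{ij}$. We have $\langle Q\rangle\le C\epsilon$, and Eq. (15) gives

$$
\langle Q^3\rangle\le CR\langle QH_IQ\rangle\le C\left(\epsilon\langle Q^2\rangle+R/r^3\right).
$$

Combining this with $\langle Q^2\rangle^2\le\langle Q\rangle\langle Q^3\rangle$, we find

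$$
\langle Q^2\rangle\le C\left[\epsilon^2+(\epsilon R/r^3)^{1/2}\right]\le CT^{0.67}.
$$

It follows that $\langle q_i^2\rangle\le CT^{0.67}$. Also $\langle(\alpha_i-\alpha_0)^2\rangle\le C\langle|\mathbf u_i-\mathbf u_0|^2\rangle\le C\epsilon$. The expectation of the last sum in Eq. (A3) is then at most $Cm\,\epsilon^{1/2}T^{0.335}\le CT^{0.49}$ in modulus.

Equations (A1)–(A3) now give Eq. (17). ∎

## APPENDIX B: CORRELATIONS ACROSS AN IMPURITY BOND

We prove Proposition 2. Label the sites $\dots,-2,-1,1,2,\dots$, with the impurity joining $-1$ and $1$. Denote its strength by $J$, so that $K=JS^2/T$. Write

$$
a=\langle\mathbf u\cdot\mathbf A\rangle,\qquad b=\langle\mathbf u'\cdot\mathbf A\rangle,\qquad t=\mathbf u\cdot\mathbf u',\qquad K_1=T^{-1/16}.
$$

For $K\ge K_1$ it suffices to show

$$
\langle t\rangle\le-1+CT^{1/16}.\tag{B1}
$$

Indeed, this gives $|a+b|\le C\langle|\mathbf u+\mathbf u'|^2\rangle^{1/2}\le CT^{1/32}$, while $1-\mathcal L(K)\le1/K_1$.

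### 1. Weak bonds: $J\le T^{1/2}$

Let $I$ be the $d=\lfloor T^{-1/4}\rfloor$ sites nearest the impurity on one side. Removing the impurity changes $\mathcal F$ and $F$ by $O(J)$. Cutting the other boundary bond of $I$ costs $O(d^{-2})$. The derivation of Eq. (13) therefore gives $\langle H_I\rangle\le CT^{1/2}$. Together with Eqs. (5) and (14), this yields

$$
\langle D_{\pm1,z}\rangle^{1/2}\le C\delta,\qquad\delta=T^{1/8},
$$

for all $z$ on the same side within $5R$.

In expectation values with polynomials in the blocks, we may now replace $\mathbf S_{-1}$ by $S\mathbf u$ and $\mathbf S_1$ by $S\mathbf u'$, with error $O(\delta)$. This follows from Eq. (6), since removing one site from such a polynomial costs $O(1/r)$. To the same accuracy we may reorder factors and set $\mathbf u^2=\mathbf u'^2=1$. By Eqs. (10) and (15), Duhamel products of bounded operators with these polynomials equal the equal-time products up to $O(\sqrt{\beta/r^3})\le O(\delta)$.

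Use Eq. (9) with $\mathbf L=\sum_{x\ge1}\mathbf S_x$, for which $i[H,\mathbf L]=J\,\mathbf S_{-1}\times\mathbf S_1$. The choices $\mathbf B=\mathbf u\times\mathbf A$ and $\mathbf B=\mathbf u'\times\mathbf A$ give $\sum_ai[B^a,L^a]=0$ and $2\,\mathbf u'\cdot\mathbf A$, respectively. After dividing by $K$ we obtain

$$
\langle t\,\mathbf u\cdot\mathbf A\rangle=b+O(\delta),\qquad\langle t\,\mathbf u'\cdot\mathbf A\rangle=a+2b/K+O(\delta).\tag{B2}
$$

Now vary the strength of this one bond. Let $\bar t=\langle\mathbf S_{-1}\cdot\mathbf S_1\rangle/S^2$. It vanishes at $K=0$ and is nonincreasing in $K$, by concavity of $F$. For any observable,

$$
\partial_K\langle B\rangle=\bar t\,\langle B\rangle-(\mathbf S_{-1}\cdot\mathbf S_1,B)/S^2 .
$$

Equation (B2) thus gives

$$
\partial_Ka=\bar t\,a-b+O(\delta),\qquad\partial_Kb=\bar t\,b-a-2b/K+O(\delta).
$$

The Langevin function satisfies $\mathcal L'=1-\mathcal L^2-2\mathcal L/K$. Hence

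$$
\partial_K(b+\mathcal La)=-\left(2/K+\mathcal L-\bar t\,\right)(b+\mathcal La)+O(\delta).
$$

The damping coefficient is positive, and $b+\mathcal La=0$ at $K=0$. Therefore $|b+\mathcal La|\le CK\delta$. This proves Eq. (18) for $K\le K_1$.

Next choose $\mathbf A$ adjacent to $\mathbf u$, so that $a=1+O(\delta)$ and $b=\bar t+O(\delta)$. The last bound gives $\bar t\le-1+CT^{1/16}$ at $K=K_1$. By monotonicity the same holds for larger $K$. Since $\langle t\rangle=\bar t+O(\delta)$, Eq. (B1) follows for all remaining $J\le T^{1/2}$.

### 2. Strong bonds: $J\ge T^{1/2}$

Here the spins next to the impurity need not follow their segments. We show instead that misaligning the two segments costs energy. Let $H_\ell$ be the Hamiltonian of the sites $-\ell,\dots,\ell$, and let $E_\ell$ be its ground-state energy.

**Lemma 3.** *Let $0<J\le J_*$, and let $\ell$ exceed a fixed constant. For a normalized state $\psi$ of these sites with mean energy $E_\ell+\Delta$, put $\mathbf m_\pm=\langle\mathbf S_{\pm\ell}\rangle_\psi/S$ and $\mu=2-|\mathbf m_+|^2-|\mathbf m_-|^2$. Then*

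$$
1+\langle\mathbf S_{-\ell}\cdot\mathbf S_\ell\rangle_\psi/S^2\le C\left[(\ell+1/J)\Delta+\sqrt\mu\,\right].\tag{B3}
$$

*Proof.* We may assume that $\ell\Delta$ and $\mu$ are small, since otherwise Eq. (B3) is trivial. The argument is a quantitative form of the Marshall sign rule [17].

*Step 1: the cost of phases.* Choose the $z$ axis perpendicular to both $\mathbf m_\pm$, and rotate the right half by $\pi$ about this axis. In the constituent basis $\{\eta\}$, the off-diagonal elements of $H_\ell$ are then $-1/2$ for host exchanges and $-J/2$ for impurity exchanges.

Write $\psi=\phi\hat\psi$ with $\phi\ge0$ and $|\hat\psi|=1$. For an exchange $\tau$ define

$$
\Gamma_\tau=\sum_\eta\phi(\eta)\phi(\tau\eta)\,|\hat\psi(\eta)-\hat\psi(\tau\eta)|^2 .
$$

The vector $\phi$ is symmetric within each site, so its energy is at least $E_\ell$. Subtracting its energy from that of $\psi$ gives

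$$
\sum_{\rm host}\Gamma_\tau+J\sum_{\rm impurity}\Gamma_\tau\le4\Delta.\tag{B4}
$$

The same subtraction shows that $\phi$ has energy at most $E_\ell+\Delta$.

Let $\pi$ exchange the first constituents of the sites $\pm\ell$. Carry these two constituents to the sites $\pm1$ by $n=2(\ell-1)$ host exchanges. We first bring both to $\pm d$, where $d$ is a constant chosen below. Let $\pi_k$ be the product of the first $k$ exchanges. Then $\pi_n\pi=\tau_0\pi_n$, where $\tau_0$ is an exchange across the impurity.

*Step 2: amplitudes along the path.* We claim that there are a constant $\gamma>0$ and a function $e\ge0$ such that

$$
\phi_*(\eta):=\min_{0\le k\le n}\phi(\pi_k\eta)\ge\gamma\,[\phi(\eta)-e(\eta)],\qquad\|e\|\le\tfrac18 .\tag{B5}
$$

Consider first the outer exchanges. Apply Lemma 1 with $T\to0$ at each end of $H_j$ in turn, and append up spins. This gives $E_\ell\le E_j+Cj^{-2}$ for $2\le j\le\ell$. Thus the bonds beyond distance $j$ carry energy at most $Cj^{-2}+\Delta$ in the state $\psi$.

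Let $e_1$ be the sum of $|\phi\circ\pi_k-\phi\circ\pi_{k-1}|$ over the outer exchanges. Along this part of the path, $\phi\circ\pi_k\ge\phi-e_1$. Since $\|(1-\tau)\phi\|\le\|(1-\tau)\psi\|$, a dyadic sum gives

$$
\|e_1\|\le C\big(d^{-1/2}+\sqrt{\ell\Delta}\big).
$$

For the inner exchanges, let $H'$ be $H_\ell$ without the bonds that touch $[-d,d]$. Let $C_d$ bound $\|H_\ell-H'\|$. Let $-U$ be the off-diagonal part of the host bonds inside $[-d,d]$. The matrix $U$ has nonnegative entries and commutes with $H'$. For $0<s\le1$, the Trotter formula gives the entrywise inequality

$$
e^{-sH_\ell}\ge e^{-sC_d}\,e^{sU}e^{-sH'} .
$$

Put $\phi_1=e^{-s(H_\ell-E_\ell)}\phi$ and $\phi_2=e^{-s(H'-E_\ell+C_d)}\phi$. Then $\phi_1\ge e^{sU}\phi_2\ge\phi_2\ge0$, and both vectors have norm at most one. Jensen's inequality for $\langle\phi,\phi_1\rangle$ and $\langle\phi,\phi_2\rangle$ yields

$$
\|\phi_1-\phi\|^2\le2s\Delta,\qquad\|\phi_2-\phi\|^2\le2s(2C_d+\Delta).
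$$

Let $\varpi$ be any of the at most $2d$ partial products of inner exchanges. Expanding $e^{sU}$ gives $\phi_1\circ\varpi\ge\gamma\phi_2$, with $\gamma=(s/2)^{2d}/(2d)!$. Hence $\phi\circ\varpi\ge\gamma(\phi-e_2)$, where

$$
e_2=|\phi_2-\phi|+\gamma^{-1}\sum_\varpi|\phi_1-\phi|\circ\varpi .
$$

Take $e=e_1+e_2\circ\pi_{2(\ell-d)}$. Choose $d$ large, then $s$ small, and finally require $\ell\Delta$ to be small. This proves Eq. (B5), with $\gamma$ independent of $\ell$ and $J$.

*Step 3: the total phase.* Set $\omega=\min(\phi_*,\phi_*\circ\pi)$. Join $\eta$ to $\pi\eta$ by the path through $\pi_n\eta$ and $\pi_n\pi\eta$. Every amplitude on this path is at least $\omega(\eta)$. The path uses each host exchange at most twice and $\tau_0$ once. The triangle inequality and Eq. (B4) give

$$
\|\omega\,(\hat\psi\circ\pi-\hat\psi)\|\le2\sum_{\rm host}\Gamma_\tau^{1/2}+\Gamma_{\tau_0}^{1/2}\le C\sqrt{(\ell+1/J)\Delta}.\tag{B6}
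$$

Let $\theta$ be the angle between $\mathbf m_-$ and $-\mathbf m_+$ in the original frame. Up to $O(\sqrt\mu)$ in norm, the two end constituents factor out of $\psi$ as pure states polarized in the equatorial plane. In the rotated frame their azimuths differ by $\theta$.

Let $\Omega$ be the set of configurations in which the left one is up and the right one is down. With a suitable sign for $\theta$,

$$
\|1_\Omega\phi\|=\tfrac12+O(\sqrt\mu),\qquad\|1_\Omega(\psi\circ\pi-e^{i\theta}\psi)\|\le C\sqrt\mu .
$$

For complex numbers with phase factors $\hat z$ and $\hat w$, one has $\min(|z|,|w|)\,|\hat z-\hat w|\le|z-w|$. It follows that

$$
\|1_\Omega\,\omega\,(\hat\psi\circ\pi-e^{i\theta}\hat\psi)\|\le C\sqrt\mu .\tag{B7}
$$

Equation (B5) also gives $\omega\ge\gamma(\phi-|\phi\circ\pi-\phi|-e-e\circ\pi)$. Therefore $\|1_\Omega\,\omega\|\ge\gamma(\frac14-C\sqrt\mu)\ge\gamma/8$. Comparing Eqs. (B6) and (B7), we obtain

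$$
1-\cos\theta\le C[(\ell+1/J)\Delta+\mu].
$$

Finally, $\langle\mathbf S_{-\ell}\cdot\mathbf S_\ell\rangle_\psi=-S^2\cos\theta+O(\sqrt\mu)$. This proves the lemma. ∎

We apply the lemma to the Gibbs state, with $\ell=\lfloor T^{-1/3}\rfloor$. The entropy of $2\ell$ spins is at most $C\ell$, so Eq. (12) gives

$$
\langle H_\ell\rangle-E_\ell\le C(\ell^{-2}+T\ell)\le CT^{2/3}.
$$

Measure every spin of the blocks $\mathbf u$ and $\mathbf u'$ in the coherent-state basis, and then diagonalize the conditional state of the sites $-\ell,\dots,\ell$. The measured spins lie outside this interval. We have thus written its reduced Gibbs state as an average $\mathbb E$ of pure states $\psi$, with $\mathbb E\Delta\le CT^{2/3}$.

If the outcome at site $z$ is the direction $\mathbf n_z$, then $(S+1)\mathbf n_z$ is an unbiased estimator of $\mathbf S_z$ [18]. Let $\tilde{\mathbf u}$ be the resulting estimator of $\mathbf u'$. It satisfies $\mathbb E|\tilde{\mathbf u}|^2\le1+C/r$. By Eq. (14),

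$$
\mathbb E[\tilde{\mathbf u}\cdot\mathbf m_+]=\langle\mathbf u'\cdot\mathbf S_\ell\rangle/S\ge1-CT^{1/3}.
$$

The Schwarz inequality gives $\mathbb E|\mathbf m_+|^2\ge1-CT^{1/3}$. The same holds for $\mathbf m_-$, so $\mathbb E\mu\le CT^{1/3}$.

Averaging Eq. (B3) and using $1/J\le T^{-1/2}$, we find

$$
\langle\mathbf S_{-\ell}\cdot\mathbf S_\ell\rangle/S^2\le-1+CT^{1/6}.
$$

By Eqs. (6) and (14), the left-hand side equals $\langle t\rangle+O(T^{1/6})$. This proves Eq. (B1) and completes the proof of Proposition 2. ∎
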